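\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theo]{Problem}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Merge}{Merge}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\CLpoint}{\operatorname{CL}_{\mathrm{Point}}}
\newcommand{\CLint}{\operatorname{CL}_{\mathrm{Int}}}
\newcommand{\CLset}{\operatorname{CL}_{\mathrm{Set}}}
\newcommand{\CLobj}{\operatorname{CL}_{\mathrm{Object}}}
\newcommand{\F}{\mathcal F}
\newcommand{\step}[1]{\par\smallskip\noindent(\textit{#1.})}
\newcommand{\algo}[1]{\par\smallskip\noindent\underline{An algorithm for $#1$:}}

\begin{document}

\title{A short proof that combinatorial objects can be canonized in simply exponential time}
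\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schweitzer and Wiebking showed that hereditarily finite objects of size $n$, with vertices and labeling cosets as atoms, can be canonized in time $2^{O(k)}n^{O(1)}$ relative to any permutation group whose orbits have at most $k$ elements. We give a short, self-contained proof of this theorem.

Their recursions for matchings, hypergraphs and sets of cosets are replaced by two dynamic programs with one rule each. The main observation is that a set of cosets can be split in two, again and again, within a small isomorphism-invariant family of subsets. This family is read off from the orbits of pointwise stabilizers.
\end{abstract}

\section{Introduction}

To canonize a structure is to number its vertices in such a way that isomorphic structures become identical. A canonization algorithm thus decides isomorphism, but an isomorphism test need not come with a canonical form. The difference is most visible for algorithms that compute with permutation groups. Babai and Luks \cite{BL83} found a canonical version of Luks's test for graphs of bounded degree \cite{Luk82}. For hypergraphs on a vertex set $V$, Luks \cite{Luk99} gave an isomorphism test running in time $2^{O(|V|)}$, and Arvind, Das, K\"obler and Toda \cite{ADKT15} extended it to bounded color classes. Both tests compare subhypergraphs in pairs, and both left canonization open.

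Schweitzer and Wiebking closed this gap with a far more general result. Their objects are nested sets and tuples whose atoms are vertices or labeling cosets. They include hypergraphs, relational structures, and explicitly given codes and permutation groups.

\begin{theo*}[\cite{SW19}; Theorem~\ref{thm:main} below]
A canonical labeling for an object relative to a labeling coset $\Delta\rho$ can be computed in time $2^{O(k)}n^{O(1)}$, where $n$ is the input size and $k$ is the maximum size of a $\Delta$-orbit.
\end{theo*}

Wiebking \cite{Wie20a} used this theorem as a black box to compute normalizers. Later algorithms for such objects, due to Wiebking \cite{Wie20b} and Neuen \cite{Neu20}, build on Babai's quasipolynomial-time methods. In their bounds the exponent of $n$ is not constant, so they do not imply the theorem. We know of no proof other than the original one.

\paragraph*{Our Contribution}
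We prove the theorem in full by a simpler algorithm. The proof in \cite{SW19} stacks three recursions, for matchings, for coset-labeled hypergraphs and for sets of cosets. Each of them distinguishes transitive from intransitive groups and has its own recurrence for the running time. The last two also bundle their input and maintain four side conditions between them.

Our proof needs no hypergraph problem, no case distinction on transitivity and no side conditions. It fills two tables, and the running time follows by counting their entries. The only outside tools are the standard Schreier--Sims routines.

\paragraph*{Our Technique}
Canonical labelings for two objects can be combined into one for the pair. A set could therefore be canonized by cutting it in two, canonizing the parts and combining the results. The obstacle is that usually no single cut is isomorphism invariant.

We try \emph{all} cuts within an invariant family $\F$ of subsets and keep the best results. This is efficient if $\F$ is small and each of its members with at least two elements can be cut inside $\F$. Such a family comes from the fact that an orbit of a pointwise stabilizer in $\Delta$ falls into at most $k$ orbits when one more vertex is fixed. We put all unions of these at most $k$ pieces into $\F$.

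This family (Lemma~\ref{lem:split}) is the new ingredient. The framework is that of \cite{SW19}, and so are two reductions: from a pair of cosets to a matching, and from the elements of a set to their labeling cosets. Keeping the best candidates and merging them goes back to \cite{BL83}. Our table for pairs fixes one vertex and then forgets which one it was. These are the down and up steps of Schmalz's ladder game for double cosets \cite{Sch90}. Everything we use from these papers for the main theorem is proved below.

\paragraph*{Organization of the Paper}
Sections~\ref{sec:prelim} and~\ref{sec:objects} set up the framework. Section~\ref{sec:atoms} treats atoms and tuples, Section~\ref{sec:sets} treats sets of cosets, and Section~\ref{sec:main} completes the proof. Section~\ref{sec:cw} is not needed for the main theorem. It shows that the same tables also recover the bound of \cite{SW19} for groups with small composition factors.

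\section{Preliminaries}\label{sec:prelim}

\paragraph{Sets and Groups}
Let $[m]=\{1,\dots,m\}$ and $B+v=B\cup\{v\}$. Maps are composed from left to right, so $\delta\rho$ applies $\delta$ first. The pointwise stabilizer of $B\subseteq V$ in $\Delta\le\Sym(V)$ is $\Delta_{(B)}$. Ground sets $V$ are finite and, to exclude a trivial case, nonempty.

\paragraph{Labeling Cosets}
A \emph{labeling} of $V$ is a bijection $V\to[|V|]$. A \emph{labeling coset} is a set $\Delta\rho$, where $\Delta\le\Sym(V)$ and $\rho$ is a labeling. It is given by $\rho$ and generators of $\Delta$. For labeling cosets we write $C\le\Lambda$ to mean $C\subseteq\Lambda$.

The \emph{hull} of $\Delta_1\rho_1,\dots,\Delta_t\rho_t$ is the smallest labeling coset containing them all. It equals $\Gamma\rho_1$, where $\Gamma$ is generated by the groups $\Delta_i$ and the elements $\rho_i\rho_1^{-1}$.

\paragraph{Polynomial-Time Library}
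The following tasks take polynomial time \cite{Ser03}.
\begin{itemize}
\item[(L1)] Compute the orbits of $\Delta$, and a generating set with $O(|V|^2)$ elements. We shorten generating sets in this way after every operation.
\item[(L2)] Given $B\subseteq V$ and $\beta\colon B\to[|V|]$, compute $\{\lambda\in\Delta\rho : \lambda|_B=\beta\}$. This set is empty or a labeling coset with group $\Delta_{(B)}$.
\end{itemize}

\section{Combinatorial Objects and Canonical Labelings}\label{sec:objects}

\paragraph{Objects}
The \emph{atoms} over $V$ are the vertices $v\in V$ and the labeling cosets of $V$. An \emph{object} is an atom, a finite tuple of objects or a finite set of objects. It is given as a directed acyclic graph with a node for each object occurring in it. The input size $n$ is the length of this encoding and is at least $|V|$. Atoms have \emph{height} $0$. A tuple or set has the least positive height that exceeds the heights of all its entries.

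A bijection $\varphi\colon V\to V'$ acts on atoms by $v^\varphi=\varphi(v)$ and $C^\varphi=\varphi^{-1}C$, and on tuples and sets entrywise. Let $\Aut(X)=\{\sigma\in\Sym(V):X^\sigma=X\}$. Note that $\Aut(\Delta\rho)=\Delta$. A construction is \emph{invariant} if it commutes with all bijections of the ground set.

\paragraph{The Ordering of Ordered Objects}
For a labeling $\lambda$, the object $X^\lambda$ has ground set $[|V|]$. Such objects are called \emph{ordered}. Comparing them does no harm to invariance, because $(X^\varphi)^{\varphi^{-1}\lambda}=X^\lambda$. The next lemma is standard; see \cite{AGM18,GNSW20,SW19}.

\begin{lem}\label{lem:order}
The objects over $[m]$ have a linear order $\prec$ that does not depend on their encodings and can be evaluated in polynomial time.
\end{lem}

\begin{proof}
We first give each coset $C=\Gamma\pi$ a \emph{code}. Take $\pi$ to be the lexicographically least element of $C$. List $\pi$, followed for all $i,j\in[m]$ by the least element of $C$ that agrees with $\pi$ on $[i-1]$ and maps $i$ to $j$, if there is one. These elements are found greedily by (L2). Multiplied by $\pi^{-1}$, they give transversals for the chain $\Gamma\ge\Gamma_{([1])}\ge\Gamma_{([2])}\ge\cdots$. Hence the code determines $C$.

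Now order objects by height and then by kind. Within a kind, compare vertices as integers, cosets by their codes, tuples lexicographically, and sets lexicographically by their sorted lists of elements. To compare two objects, sort the nodes of both graphs one height at a time, giving equal nodes equal rank.
\end{proof}

\paragraph{Canonical Labelings}
From now on, $\Lambda=\Delta\rho$ denotes a labeling coset and $k$ the maximum size of a $\Delta$-orbit. A \emph{canonical labeling function} for an isomorphism-closed class of pairs $(X,\Lambda)$ assigns to each pair a labeling coset $\CL(X,\Lambda)\le\Lambda$ such that:
\begin{itemize}
\item[(CL1)] $\CL(X^\varphi,\Lambda^\varphi)=\CL(X,\Lambda)^\varphi$ for every bijection $\varphi\colon V\to V'$.
\item[(CL2)] $\CL(X,\Lambda)=(\Aut(X)\cap\Delta)\pi$ for some labeling $\pi$.
\end{itemize}
These are the conditions of \cite{SW19}, with the extra requirement that the output lie in $\Lambda$.

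We say that a labeling coset $C$ \emph{freezes} $X$ if $\Aut(C)\le\Aut(X)$. Equivalently, $X^\lambda$ is the same ordered object for all $\lambda\in C$, and we then denote this object by $X^C$. If $C$ freezes $X$, then so does every subcoset of $C$, and so does every coset that freezes $C$. A coset that freezes two sets freezes their union.

\begin{lem}\label{lem:freeze}
If $\CL(X,\Lambda)\le\Lambda$ freezes $X$ and (CL1) holds, then (CL2) holds.
\end{lem}

\begin{proof}
Let $C=\CL(X,\Lambda)$. The first two assumptions give $\Aut(C)\le\Aut(X)\cap\Delta$. Conversely, every $\sigma\in\Aut(X)\cap\Delta$ fixes the pair $(X,\Lambda)$, so $C^\sigma=C$ by (CL1).
\end{proof}

\paragraph{Merging Candidates}
Let $\mathcal C$ be a nonempty set of labeling cosets that all freeze $X$. We define $\Merge(X,\mathcal C)$ as the hull of those $C\in\mathcal C$ for which $X^C$ is $\prec$-minimal.

\begin{lem}\label{lem:merge}
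$\Merge$ is invariant and computable in polynomial time. Its output freezes $X$ and lies in every labeling coset that contains all members of $\mathcal C$.
\end{lem}

\begin{proof}
If $\pi$ lies in a selected coset, then all selected cosets lie in $\{\lambda:X^\lambda=X^\pi\}=\Aut(X)\pi$. So does their hull, which therefore freezes $X$. The other claims follow from Lemma~\ref{lem:order} and the definition of the hull.
\end{proof}

\section{Canonization of Atoms and Tuples}\label{sec:atoms}

For a vertex $v$, let $\CLpoint(v,\Lambda)$ consist of those $\lambda\in\Lambda$ that minimize $\lambda(v)$. This subcoset is invariant, freezes $v$, and is computable in polynomial time by (L2). We turn to the second kind of atom.

\begin{prob}\label{prob:int}
Compute a canonical labeling function $\CLint$ with the following input and output.\\
\emph{Input:} Labeling cosets $K=\Theta\tau$ and $\Lambda=\Delta\rho$ of $V$.\\
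\emph{Output:} A coset $\CLint(K,\Lambda)\le\Lambda$ with group $\Theta\cap\Delta$, subject to (CL1).
\end{prob}

\paragraph{Prefixes}
List the $\Delta$-orbits as $O_1,\dots,O_r$ by increasing value of $\min\rho(O_j)$. This order does not depend on the choice of $\rho\in\Lambda$. A \emph{prefix} is a set $O_1\cup\dots\cup O_{j-1}\cup S$ with $j\in[r]$ and $S\subseteq O_j$. A \emph{step} is a pair $(B,v)$ with $v\notin B$ such that $B$ and $B+v$ are both prefixes.

Prefixes and steps are defined invariantly from $\Lambda$. There are at most $2^k|V|$ prefixes and at most $2^k|V|^2$ steps. Every prefix lies on a chain of steps leading from $\emptyset$ to $V$.

\begin{lem}\label{lem:int}
Problem~\ref{prob:int} can be solved in time $2^{O(k)}|V|^{O(1)}$.
\end{lem}

\begin{proof}
Let $\tilde V=\{\tilde v:v\in V\}$ be a disjoint copy of $V$. For $A\subseteq V$, let $M_A=\{(v,\tilde v):v\in A\}$. For each prefix $A$ we compute a labeling coset $P_A$ of $V\cup\tilde V$.

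\algo{\CLint(K,\Lambda)}
Let $P_\emptyset$ be the coset of all labelings
\[
v\mapsto\lambda(v),\qquad \tilde v\mapsto|V|+\kappa(v)\qquad\text{with }\lambda\in\Lambda,\ \kappa\in K.
\]
Its group is $\Delta\times\Theta$. For the nonempty prefixes $A$, in order of increasing size, set
\[
P_A:=\Merge\Bigl(M_A,\ \bigl\{\CLpoint\bigl(\tilde v,\CLpoint(v,P_B)\bigr) : (B,v)\text{ is a step},\ B+v=A\bigr\}\Bigr).
\]
Return the restriction of $P_V$ to $V$.

\step{CL2}
By induction, $P_A\le P_\emptyset$ and $P_A$ freezes $M_A$. Indeed, there is at least one candidate, and the candidate for $(B,v)$ freezes $M_B$, $v$ and $\tilde v$. It thus freezes $M_A$, and Lemma~\ref{lem:merge} applies. A pair $(\delta,\theta)\in\Delta\times\Theta$ preserves $M_V$ only if $\delta=\theta$. Hence the output is a subcoset of $\Lambda$ whose group lies in $\Theta$, that is, it freezes $K$. Together with (CL1), Lemma~\ref{lem:freeze} gives (CL2).

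\step{CL1}
Extend a bijection $\varphi\colon V\to V'$ to the copies. Prefixes, $\CLpoint$ and $\Merge$ are invariant. By induction on $|A|$, the entry at $A^\varphi$ for the input $(K^\varphi,\Lambda^\varphi)$ is therefore $(P_A)^\varphi$.

\step{Running time}
Each step yields one candidate, which costs polynomial time.
\end{proof}

\paragraph{Tuples}
For labeling cosets $K_1,\dots,K_t$, put $\Lambda_0=\Lambda$ and $\Lambda_i=\CLint(K_i,\Lambda_{i-1})$, and define $\CLint(K_1,\dots,K_t;\Lambda):=\Lambda_t$. This subcoset of $\Lambda$ is invariant and freezes every object that is frozen by some $K_i$. Orbits can only shrink in a subcoset, so each of the $t$ calls takes time $2^{O(k)}|V|^{O(1)}$.

\section{Canonization of Sets}\label{sec:sets}

A nonempty set $J$ of subcosets of $\Lambda$ is \emph{homogeneous} if for all $K,K'\in J$ there is a $\delta\in\Delta$ with $K^\delta=K'$. Section~\ref{sec:main} needs only such sets.

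\begin{prob}\label{prob:set}
Compute a canonical labeling function $\CLset$ with the following input and output.\\
\emph{Input:} A labeling coset $\Lambda=\Delta\rho$ and a homogeneous set $J$ of subcosets of $\Lambda$.\\
\emph{Output:} A coset $\CLset(J,\Lambda)\le\Lambda$ with group $\Aut(J)\cap\Delta$, subject to (CL1).
\end{prob}

\paragraph{Intuition for the Algorithm}
As we fix the vertices one by one, the set $J$ falls apart into ever smaller cells, and a cell has at most $k$ children each time. The order of the vertices inside an orbit cannot be chosen invariantly. However, the cells depend only on the \emph{set} of fixed vertices, so all $k!$ orders together produce just $2^k$ partitions. The children of a cell cannot be ordered invariantly either. Again, all orders together pass through just $2^k$ unions of children. We can afford a table entry for each of these unions.

\paragraph{Cells}
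For $B\subseteq V$, call $K,K'\in J$ equivalent if $K^\delta=K'$ for some $\delta\in\Delta_{(B)}$. The equivalence classes are the \emph{$B$-cells}. The only $\emptyset$-cell is $J$, the $V$-cells are singletons, and the $(B+v)$-cells refine the $B$-cells. Let
\[
\F:=\left\{\,\emptyset\ne Y\subseteq J\ :\
\begin{array}{l}
\text{for some step $(B,v)$, the set $Y$ lies in one $B$-cell}\\
\text{and is a union of $(B+v)$-cells}
\end{array}\right\}.
\]
This family is defined invariantly from $(J,\Lambda)$, and any step $(\emptyset,v)$ shows that $J\in\F$.

\begin{lem}\label{lem:split}
\begin{enumerate}
\item[(a)] $|\F|\le 4^k|V|^2|J|$, and $\F$ can be listed in time $2^{O(k)}n^{O(1)}$.
\item[(b)] Every $Y\in\F$ with $|Y|\ge2$ is the disjoint union of two members of $\F$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The index of $\Delta_{(B+v)}$ in $\Delta_{(B)}$ is the size of the $\Delta_{(B)}$-orbit of $v$, which is at most $k$. An orbit of $\Delta_{(B)}$ on cosets thus consists of at most $k$ orbits of $\Delta_{(B+v)}$. So a $B$-cell contains at most $k$ of the $(B+v)$-cells. There are at most $2^k|V|^2$ steps, at most $|J|$ $B$-cells per step, and at most $2^k$ unions per $B$-cell.

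It remains to compute the cells. Let $K,K'\in J$ and $\mu\in K'$. By homogeneity, $K^{\delta_0}=K'$ for some $\delta_0\in\Delta$. Then $\delta_0\mu\in K$, and so
\begin{equation}\label{eq:transport}
\{\delta\in\Delta:K^\delta=K'\}=\Aut(K)\delta_0=K\mu^{-1}.
\end{equation}
Hence $K$ and $K'$ share a $B$-cell if and only if some labeling in $K$ agrees with $\mu$ on $B$. This is decided by (L2).

(b) Among the steps that witness $Y\in\F$, choose $(B,v)$ with $|B|$ maximal. Suppose that $Y$ is a single $(B+v)$-cell. Then $B+v\ne V$ because $|Y|\ge2$. So there is a step $(B+v,w)$, and it also witnesses $Y\in\F$, contrary to maximality. Thus $Y$ consists of at least two $(B+v)$-cells. Any one of them and the union of the others both belong to $\F$.
\end{proof}

\begin{lem}\label{lem:set}
Problem~\ref{prob:set} can be solved in time $2^{O(k)}n^{O(1)}$.
\end{lem}

\begin{proof}
For each $Y\in\F$, in order of increasing size, we compute a labeling coset $C_Y$.

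\algo{\CLset(J,\Lambda)}
If $Y=\{K\}$, set $C_Y:=K$. Otherwise set
\[
C_Y:=\Merge\Bigl(Y,\ \bigl\{\CLint(C_Z,C_{Z'}) : Z,Z'\in\F,\ Z\cup Z'=Y,\ Z\cap Z'=\emptyset\bigr\}\Bigr).
\]
Here $(Z,Z')$ ranges over ordered pairs. Return $C_J$.

\step{CL2}
By induction, $C_Y\le\Lambda$ and $C_Y$ freezes $Y$. This is clear for singletons. For larger $Y$, there is at least one candidate by Lemma~\ref{lem:split}(b). Each candidate lies in $\Lambda$ and has the group $\Aut(C_Z)\cap\Aut(C_{Z'})$. It thus freezes $Z$ and $Z'$, hence $Y$, and Lemma~\ref{lem:merge} applies. Together with (CL1), Lemma~\ref{lem:freeze} gives (CL2).

\step{CL1}
The family $\F$ and the functions $\CLint$ and $\Merge$ are invariant. By induction on $|Y|$, the entry at $Y^\varphi$ for the input $(J^\varphi,\Lambda^\varphi)$ is therefore $(C_Y)^\varphi$.

\step{Running time}
There are at most $|\F|^2$ calls to $\CLint$, all on subcosets of $\Lambda$. The bound follows from Lemmas~\ref{lem:int} and~\ref{lem:split}(a).
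\end{proof}

\paragraph{Comparison to Previous Algorithms}
The tables in \cite{Luk99,ADKT15} are indexed by pairs of subhypergraphs, obtained by grouping the hyperedges according to their intersection with a set of vertices. Cells are an analogue of this grouping for arbitrary cosets. Related partitions of a set of cosets are the bundles of \cite{SW19} and the partition families of \cite{Wie20b}.

The recursion in \cite{SW19} restricts cosets to sets of vertices that their groups preserve. To obtain such sets it breaks the cosets into subcosets, and its side conditions keep track of the pieces. Cells are defined for every set $B$, preserved or not. The members of $J$ can therefore stay intact.

\section{Canonization of Objects}\label{sec:main}

\begin{prob}\label{prob:obj}
Compute a canonical labeling function $\CLobj$ with the following input and output.\\
\emph{Input:} An object $X$ over $V$ and a labeling coset $\Lambda=\Delta\rho$ of $V$.\\
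\emph{Output:} A coset $\CLobj(X,\Lambda)\le\Lambda$ with group $\Aut(X)\cap\Delta$, subject to (CL1).
\end{prob}

\begin{theo}\label{thm:main}
Problem~\ref{prob:obj} can be solved in time $2^{O(k)}n^{O(1)}$, where $n$ is the input size and $k$ is the maximum size of a $\Delta$-orbit on $V$.
\end{theo}

\begin{proof}
Write $K_x:=\CLobj(x,\Lambda)$ for the entries $x$ of $X$.

\algo{\CLobj(X,\Lambda)}
\begin{description}
\item[\normalfont\itshape If $X$ is a vertex:] Return $\CLpoint(X,\Lambda)$.
\item[\normalfont\itshape If $X$ is a labeling coset:] Return $\CLint(X,\Lambda)$.
\item[\normalfont\itshape If $X=(x_1,\dots,x_t)$:] Return $\CLint(K_{x_1},\dots,K_{x_t};\Lambda)$.
\item[\normalfont\itshape If $X$ is a set:] Group its elements $x$ by the ordered object $x^{K_x}$, and list the classes as $X_1,\dots,X_s$ in the order $\prec$ of these objects. Put $J_i:=\{K_x:x\in X_i\}$. Return
\[
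\CLint\bigl(\CLset(J_1,\Lambda),\dots,\CLset(J_s,\Lambda);\Lambda\bigr).
\]
\end{description}

We show by induction on the height of $X$ that the output is well defined, satisfies (CL1) and freezes $X$. It lies in $\Lambda$ by construction, so Lemma~\ref{lem:freeze} then gives (CL2). The first three cases follow from Section~\ref{sec:atoms}. Let $X$ be a set.

\step{Homogeneity}
Let $x,y\in X_i$, $\lambda\in K_x$ and $\mu\in K_y$. Since $x^\lambda=y^\mu$, the element $\delta=\lambda\mu^{-1}\in\Delta$ maps $x$ to $y$. It fixes $\Lambda$, so (CL1) for $x$ gives $(K_x)^\delta=K_y$. Thus $J_i$ is a valid input for $\CLset$.

\step{CL1}
By (CL1) for the elements, a bijection $\varphi$ replaces each $K_x$ by $(K_x)^\varphi$ and leaves $x^{K_x}$ unchanged. It thus replaces each $J_i$ by $J_i^\varphi$, and both subroutines are invariant.

\step{CL2}
The output freezes every $J_i$, so it suffices to show $\Aut(J_i)\le\Aut(X_i)$. Let $\sigma\in\Aut(J_i)$ and $x\in X_i$. Then $(K_x)^\sigma=K_y$ for some $y\in X_i$. For $\mu\in K_y$ we have $\sigma\mu\in K_x$. Hence $x^{\sigma\mu}=y^\mu$, and $x^\sigma=y\in X_i$.

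\step{Running time}
The coset $\Lambda$ is the same in all calls of $\CLobj$. We therefore process each of the at most $n$ nodes of the input once, bottom up. A node needs polynomial time plus $O(n)$ calls to the algorithms of Lemmas~\ref{lem:int} and~\ref{lem:set}, on inputs of size $n^{O(1)}$.
\end{proof}

\begin{cor}[\cite{SW19}]
Objects with color classes of size at most $k$ can be canonized in time $2^{O(k)}n^{O(1)}$. Hypergraphs on $V$ can be canonized in time $2^{O(|V|)}$.
\end{cor}

\begin{proof}
Let $\Lambda$ consist of the labelings that number the color classes one after the other, in their given order. A hypergraph is an object of size $2^{O(|V|)}$ with a single color class.
\end{proof}

The bounds of \cite{SW19} for explicitly given codes and permutation groups follow in the same way, by writing each code word or permutation as a set of pairs.

\section{Groups with Small Composition Factors}\label{sec:cw}

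For $d\ge2$, let $\Gamma_d$ be the class of groups whose composition factors all embed into $\Sym(d)$. In this section we use three known facts.
\begin{itemize}
\item The class $\Gamma_d$ is closed under subgroups and quotients \cite{Luk82}.
\item A primitive group of degree $t$ in $\Gamma_d$ has order at most $t^{cd}$, for an absolute constant $c$ \cite{BCP82,LS99}.
\item For an orbit with at least two points, a system of at least two blocks with primitive action, and the kernel of this action, are computable in polynomial time \cite{Ser03}.
\end{itemize}

\begin{theo}[\cite{SW19}]
For $\Delta\in\Gamma_d$, Problem~\ref{prob:obj} can be solved in time $k^{O(d)}n^{O(1)}$.
\end{theo}

\begin{proof}
We keep both tables and only shrink their index sets.

\step{Prefixes}
The group $G=\rho^{-1}\Lambda\le\Sym([|V|])$ is the same for all $\rho\in\Lambda$ and is unchanged by bijections of $V$. We represent it by its code from Lemma~\ref{lem:order}. Every deterministic computation on $G$ is then invariant.

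As in \cite{BL83}, we reorder the labels along block systems. List the $G$-orbits one after the other. For an orbit $A$ with $|A|>1$, compute a system of $t\ge2$ blocks on which $G$ acts primitively, with kernel $N$. List the $N$-orbits in $A$ one after the other, and order each of them recursively with respect to $N$.

An initial segment $I$ of $A$ consists of whole $N$-orbits and an initial segment of one $N$-orbit, and that orbit has at most $|A|/t$ points. By induction, the number of images of $I$ under $G$ is at most $[G:N]\,(|A|/t)^{cd}\le|A|^{cd}$.

Redefine the prefixes as the sets $\lambda^{-1}(I)$, where $\lambda\in\Lambda$ and $I$ is an initial segment of the whole order. There are at most $w=(|V|+1)k^{cd}$ of them, and orbit computations list them. They are invariant, and each lies on a chain of steps from $\emptyset$ to $V$. Lemma~\ref{lem:int} uses nothing else. So $\CLint$ now takes time $w^{O(1)}$ whenever its second argument is a subcoset of $\Lambda$.

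\step{The family $\F$}
Let $\F$ consist of the singletons in $J$ and the nonempty sets
\[
Y(K,B,v,S):=J\cap\{K^\delta:\delta\in\Delta_{(B)},\ \delta^{-1}(v)\in S\},
\]
where $K\in J$, $(B,v)$ is a step and $S$ is a prefix. This family is invariant and has at most $|J|(1+|V|w^2)$ members, each computable by \eqref{eq:transport} and (L2). Taking $S=V$ shows that $\F$ contains all $B$-cells for all prefixes $B$. In particular, $J\in\F$.

It remains to check Lemma~\ref{lem:split}(b). For $u\in V$, the elements $\delta\in\Delta_{(B)}$ with $\delta(u)=v$, if any, form a coset $\delta_0\Delta_{(B+v)}$. So each $u\in S$ contributes one $(B+v)$-cell or nothing. Given $Y\in\F$ with $|Y|\ge2$, write $Y=Y(K,B,v,S)$ with $|B|$ maximal and then $|S|$ minimal. Choose a step $(S',u)$ with $S'+u=S$. By minimality, $Y$ is the disjoint union of $Y(K,B,v,S')$ and one $(B+v)$-cell. The first part is nonempty, since otherwise $Y$ would be a $(B+v)$-cell and would have a representation with larger $B$.

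The proofs of Lemma~\ref{lem:set} and Theorem~\ref{thm:main} now apply unchanged and give the running time $(wn)^{O(1)}$.
\end{proof}

\section{Outlook and Open Questions}

In our algorithm, the exponential cost comes only from the sizes of two invariant families, the prefixes and $\F$. Smaller families with the same properties give faster algorithms, as Section~\ref{sec:cw} illustrates. For $\Delta=\Sym(V)$, however, every subset of $V$ has to be a prefix. The moderately exponential bound $2^{O(|V|^{1-\varepsilon})}n^{O(1)}$ asked for in \cite{SW19} is therefore out of reach of this method alone. Our tables also occupy space exponential in $k$. Can the time bound of Theorem~\ref{thm:main} be achieved in polynomial space?

\end{document}
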